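\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\rnum}{\mathbb{R}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\vecc}{vec}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\dconv}{\stackrel{\mathcal{D}}{\rightarrow}}
\newcommand{\tclass}{\mathscr{T}}
\newcommand{\info}{\mathscr{I}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\parent}[1]{{\mathrm{pa}(#1)}}

\begin{document}
\title{\bf An Elementary Proof of Asymptotic Efficiency in Gaussian AMP
  Chain Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian AMP chain graph models can be fitted by alternating between
generalized least squares and iterative proportional fitting. Drton and
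Eichler deduced from the theory of curved exponential families that this
algorithm, when started at a consistent estimate, returns consistent and
asymptotically efficient estimates. We prove their theorem from two lines of
trace inequalities and two exact linear identities. The proof applies to
every root of the likelihood equations, so the starting value may be
arbitrary. It also follows that, almost surely, the root is unique in all
sufficiently large samples.
\end{abstract}

\section{Introduction}

A chain graph describes the dependence among variables that come in ordered
blocks, with undirected edges inside the blocks and directed edges between
them. Under the alternative Markov property (AMP) of \citet{amp}, a Gaussian
chain graph model is a recursive system of multivariate regressions with
zeros among the regression coefficients and among the inverse error
covariances. The seemingly unrelated regressions of \citet{zellner} are a
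special case, and already there the likelihood equations may have several
roots \citep{dr}.

\citet{de} proposed to fit AMP models by maximizing the likelihood
alternately over the two kinds of parameters. Their main statistical result,
Theorem~2 of their paper, states that the resulting estimates are consistent
and asymptotically normal, with the inverse Fisher-information as covariance
matrix. They show that the model is a curved exponential family and then
invoke four theorems of \citet{kassvos} on one-parameter families, together
with the extension to several parameters indicated in that book. For related
regression models, iterations of this type were studied by \citet{ok},
\citet{phillips} and \citet{magnus}, and later by \citet{jiang}.
\citet{lin} treat a penalized version in high dimensions by showing that,
after a good start, all iterates stay near the true parameter.

In this paper we observe that there is no need to find out which root the
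algorithm selects, because the likelihood equations themselves force all
their roots to be close to the true parameter. This leads to a short proof
that uses only matrix algebra, the law of large numbers, the central limit
theorem and Slutsky's lemma. Section~\ref{sec:model} recalls the models.
Sections~\ref{sec:likeqn} to~\ref{sec:fisher} rederive the likelihood
equations, the algorithm and the Fisher-information of \citet{de}, and
section~\ref{sec:consist} contains the new argument. We compare it with
other approaches in section~\ref{sec:disc}. The appendix checks that the
algorithm does produce roots.

\section{Gaussian AMP chain graph models}
\label{sec:model}

Let $G$ be a chain graph with vertex set $V$ and chain components
$\tau\in\tclass$, and let $\parent{\tau}$ be the set of vertices that send a
directed edge into $\tau$. We order the components so that $\parent{\tau}$ is
contained in the union of the components preceding $\tau$. The Gaussian AMP
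model consists of the distributions $\normal(0,\Sigma)$ of the random vectors
$Y\in\rnum^V$ generated by the {\em block-regressions}
\begin{equation}
\label{eq:model}
Y_\tau=B_\tau Y_{\parent{\tau}}+e_\tau,\qquad
e_\tau\sim\normal(0,\Omega_\tau^{-1}),\qquad\tau\in\tclass,
\end{equation}
with independent errors $e_\tau$ \citep[\S5]{amp}. Here $(B_\tau)_{vu}=0$
unless $u\to v$ is an edge, and $\Omega_\tau$ is positive definite with
$(\Omega_\tau)_{uv}=0$ unless $u=v$ or an undirected edge joins $u$ and $v$.
By construction, $\Sigma$ is positive definite and $e_\tau$ is independent of
the variables in the components preceding $\tau$.

Collect the free entries of $B_\tau$ and $\Omega_\tau$ in vectors
$\beta_\tau$ and $\omega_\tau$, so that
\[
\vecc B_\tau=P_\tau\beta_\tau,\qquad \vecc\Omega_\tau=Q_\tau\omega_\tau
\]
for fixed matrices $P_\tau$ and $Q_\tau$ of full column rank. The parameter
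$\theta_\tau=(\beta_\tau,\omega_\tau)$ ranges over the open set $\Theta_\tau$
on which $\Omega_\tau>0$. Inequalities between symmetric matrices refer to
the positive semidefinite order.

\section{Maximum likelihood estimation}

\subsection{Likelihood equations}
\label{sec:likeqn}

Let the columns of $X\in\rnum^{V\times n}$ be the first $n$ terms of a
sequence of independent copies of $Y$, and let $S=XX'/n$. Like \citet{de}, we
take $n\ge|\tau|+|\parent{\tau}|$ for all $\tau$. The principal submatrices of
$S$ indexed by $\tau\cup\parent{\tau}$ are then positive definite with
probability one, and we work on this event.

The log-likelihood is a sum of terms that belong to the individual
block-regressions. When dealing with a single component, we write
$\pi=\parent{\tau}$ and drop the index $\tau$ from the parameters and from
$P$, $Q$ and $e$. If $\pi$ is empty, there is no $\beta$, and products over
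the empty index set are zero. The residuals $X_\tau-BX_\pi$ enter through
\[
S(\beta)=\tfrac1n(X_\tau-BX_\pi)(X_\tau-BX_\pi)',\qquad
C(\beta)=\tfrac1n(X_\tau-BX_\pi)X_\pi'=S_{\tau\pi}-BS_{\pi\pi}.
\]
Completing the square gives the classical decomposition
\begin{equation}
\label{eq:split}
S(\beta)=R+M(\beta),
\end{equation}
where
\[
R=S_{\tau\tau}-S_{\tau\pi}S_{\pi\pi}^{-1}S_{\pi\tau}>0,\qquad
M(\beta)=C(\beta)S_{\pi\pi}^{-1}C(\beta)'\ge0.
\]

Up to an additive constant and the factor $n$, the log-likelihood of the
block-regression and its gradient are
\begin{equation}
\label{eq:score}
\ell_n(\beta,\omega)=\tfrac12\log|\Omega|-\tfrac12\trace[\Omega S(\beta)],
\qquad
U_n(\beta,\omega)=
\begin{pmatrix}
P'\vecc[\Omega\,C(\beta)]\\[2pt]
\tfrac12Q'\vecc[\Omega^{-1}-S(\beta)]
\end{pmatrix}.
\end{equation}
A {\em root\/} is thus a point $(\hat\beta,\hat\omega)\in\Theta_\tau$, with
associated matrices $\hat B$ and $\hat\Omega$, such that
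\begin{align}
P'\vecc[\hat\Omega\,C(\hat\beta)]&=0,\label{eq:beta}\\
Q'\vecc[\hat\Omega^{-1}-S(\hat\beta)]&=0.\label{eq:omega}
\end{align}

\subsection{The alternating algorithm}
\label{sec:algo}

Given $\omega^{(1)}$ with $\Omega^{(1)}>0$, the algorithm of \citet{de}
computes, for $k\ge1$,
\begin{equation}
\label{eq:algo}
\beta^{(k+1)}=\argmax_{\beta}\ \ell_n(\beta,\omega^{(k)}),\qquad
\omega^{(k+1)}=\argmax_{\omega:\,\Omega>0}\ \ell_n(\beta^{(k+1)},\omega).
\end{equation}
The first step is generalized least squares, and the second can be carried
out by iterative proportional fitting. Their estimator is the limit of this
sequence or, if there is no limit, any accumulation point.
Proposition~\ref{prop:algo} in the appendix shows that accumulation points
exist and are roots. We use no other property of the algorithm in the proof
of theorem~\ref{thm:main}.

\subsection{The Fisher-information}
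\label{sec:fisher}

At the true parameter, the gradient $U_n=U_{\tau,n}$ is the average of $n$
independent copies of
\[
u_\tau=
\begin{pmatrix}
P'(Y_\pi\otimes\Omega e)\\[2pt]
\tfrac12Q'\vecc(\Omega^{-1}-ee')
\end{pmatrix}.
\]
This vector has mean zero and covariance matrix
\begin{equation}
\label{eq:fisher}
\info_\tau=
\begin{pmatrix}
P'(\Sigma_{\pi\pi}\otimes\Omega)P&0\\
0&\tfrac12Q'(\Omega^{-1}\otimes\Omega^{-1})Q
\end{pmatrix}>0.
\end{equation}
Indeed, the upper block follows from the independence of $Y_\pi$ and $e$, and
the lower block from the Gaussian formula
$\var(e'He)=2\trace(H\Omega^{-1}H\Omega^{-1})$ for symmetric $H$. The mixed
block vanishes because the first part of $u_\tau$ is odd in $e$ and the second
is even.

Given the variables in the components preceding $\tau$, the vector $u_\tau$
still has mean zero, while $u_\sigma$ is fixed for every $\sigma$ preceding
$\tau$. Hence the $u_\tau$ are uncorrelated, and the Fisher-information
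$\info$ of the whole model is block-diagonal with blocks $\info_\tau$. By the
central limit theorem,
\begin{equation}
\label{eq:clt}
\sqrt n\,\big(U_{\tau,n}(\theta_\tau)\big)_{\tau\in\tclass}
\dconv\normal(0,\info).
\end{equation}

\subsection{Consistency and asymptotic normality}
\label{sec:consist}

The key step involves no probability. It says that if $M(\beta)$ is small for
some $\beta$, then $M(\hat\beta)$ is small for every root.

\begin{proposition}
\label{prop:bound}
Let $\beta$ be arbitrary, and set $c=|\tau|\trace R^{-1}$ and
$\delta=c\trace M(\beta)$. Then every root satisfies
\[
\trace\hat\Omega\le c\qquad\text{and}\qquad
(1-\delta)\trace M(\hat\beta)\le\delta\trace R.
\]
\end{proposition}

\noindent{\em Proof.}
The eigenvalues of a matrix $K>0$ lie between $1/\trace K^{-1}$ and
$\trace K$. Therefore
\begin{equation}
\label{eq:trace}
\frac{\trace A}{\trace K^{-1}}\le\trace(KA)\le\trace K\,\trace A
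\qquad\text{for all }A\ge0.
\end{equation}
Equation \eqref{eq:omega} says that
$\trace(H\hat\Omega^{-1})=\trace[HS(\hat\beta)]$ for every symmetric $H$ with
the zeros prescribed for $\Omega$. Taking $H=\hat\Omega$ and using
\eqref{eq:split} and \eqref{eq:trace}, we get the first claim:
\[
\frac{\trace\hat\Omega}{\trace R^{-1}}\le\trace(\hat\Omega R)
\le\trace[\hat\Omega S(\hat\beta)]=|\tau|.
\]
Equation \eqref{eq:beta} says that $\hat\beta$ is a stationary point, and so a
minimizer, of the convex quadratic function $\trace[\hat\Omega M(\cdot)]$.
Taking $H=I$, we therefore get
\[
\frac{\trace M(\hat\beta)}{\trace R+\trace M(\hat\beta)}
=\frac{\trace M(\hat\beta)}{\trace\hat\Omega^{-1}}
\le\trace[\hat\Omega M(\hat\beta)]
\le\trace[\hat\Omega M(\beta)]\le\delta,
\]
which is the second claim.\hfill$\Box$
\bigskip

The next theorem contains Theorem~2 of \citet{de}, which is the case of the
algorithm started at a consistent estimate.

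\begin{theorem}
\label{thm:main}
Let $\theta=(\theta_\tau)_{\tau\in\tclass}$ be the parameter that generates the
data. For each $\tau$ and $n$, let the estimator $\hat\theta_{\tau,n}$ be any
root of \eqref{eq:beta} and \eqref{eq:omega}, for instance the limit or an
accumulation point of \eqref{eq:algo} for an arbitrary starting value. Then
$\hat\theta_n=(\hat\theta_{\tau,n})_{\tau\in\tclass}$ converges to $\theta$
almost surely, and
\[
\sqrt n\,(\hat\theta_n-\theta)\dconv\normal(0,\info^{-1}).
\]
In particular, the estimators for different components are asymptotically
independent, and
$\sqrt n\,(\hat\theta_{\tau,n}-\theta_\tau)\dconv\normal(0,\info_\tau^{-1})$
with $\info_\tau$ as in \eqref{eq:fisher}.
\end{theorem}

\noindent{\em Proof.}
Fix $\tau$, and write $(\beta,\omega)=\theta_\tau$ and
$(\hat\beta,\hat\omega)=\hat\theta_{\tau,n}$. Since
\[
C(\beta)-C(\hat\beta)=(\hat B-B)S_{\pi\pi},\qquad
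\Omega^{-1}-\hat\Omega^{-1}=\hat\Omega^{-1}(\hat\Omega-\Omega)\Omega^{-1},
\]
the rule $\vecc(AKD)=(D'\otimes A)\vecc K$ turns \eqref{eq:beta} and
\eqref{eq:omega} into the exact identities
\begin{align}
P'(S_{\pi\pi}\otimes\hat\Omega)P\,(\hat\beta-\beta)
&=P'\vecc[\hat\Omega\,C(\beta)],\label{eq:linbeta}\\
\tfrac12Q'(\Omega^{-1}\otimes\hat\Omega^{-1})Q\,(\hat\omega-\omega)
&=\tfrac12Q'\vecc[\Omega^{-1}-S(\hat\beta)].\label{eq:linomega}
\end{align}

Almost surely $S\to\Sigma$. On this event $C(\beta)\to0$, $M(\beta)\to0$ and
$R\to\Omega^{-1}$, so that $c$ stays bounded and $\delta\to0$.
Proposition~\ref{prop:bound} gives $M(\hat\beta)\to0$ and
$\hat\Omega^{-1}\ge I/c$. Thus the right side of \eqref{eq:linomega} tends to
zero, while the matrix on the left is at least
$Q'(\Omega^{-1}\otimes I)Q/(2c)$ and so has a bounded inverse. Hence
$\hat\omega\to\omega$. The matrices on the left of \eqref{eq:linbeta} and
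\eqref{eq:linomega} now converge to the two diagonal blocks of $\info_\tau$,
and \eqref{eq:linbeta} gives $\hat\beta\to\beta$.

By the central limit theorem, $C(\beta)=O_p(n^{-1/2})$. Therefore $M(\beta)$
and $\delta$ are $O_p(n^{-1})$, and by proposition~\ref{prop:bound} so is
$M(\hat\beta)$. It follows that
\[
\hat\Omega\,C(\beta)=\Omega\,C(\beta)+o_p(n^{-1/2}),\qquad
S(\hat\beta)=S(\beta)+O_p(n^{-1}).
\]
In view of \eqref{eq:score}, the identities \eqref{eq:linbeta} and
\eqref{eq:linomega} together read
\[
\{\info_\tau+o_p(1)\}\,\sqrt n\,(\hat\theta_{\tau,n}-\theta_\tau)
=\sqrt n\,U_{\tau,n}(\theta_\tau)+o_p(1).
\]
This holds for every $\tau$, and the theorem follows from \eqref{eq:clt} and
Slutsky's lemma.\hfill$\Box$
\bigskip

Because all roots are consistent, the familiar argument for local uniqueness
of a root now gives global uniqueness.

\begin{corollary}
\label{cor:unique}
Almost surely, for all sufficiently large $n$, the likelihood equations have
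exactly one root. It is the global maximizer of the likelihood, and
\eqref{eq:algo} converges to it from every starting value.
\end{corollary}

\noindent{\em Proof.}
Fix $\tau$ and a sample path on which $S\to\Sigma$. Differentiation of
\eqref{eq:score} shows that the Hessian of $\ell_n$ is a continuous function
of the parameter and $S$, and that it equals $-\info_\tau$ at
$(\theta_\tau,\Sigma)$. So there is a fixed ball around $\theta_\tau$ on which
$\ell_n$ is strictly concave for all large $n$, and this ball contains at most
one root. The consistency argument above applies to every sequence of roots
on the given path, so for large $n$ there is no root outside the ball. By
proposition~\ref{prop:algo}, a global maximizer exists, and it must be the
unique root. By the same proposition, the iterates stay in a compact set and
have no other accumulation point.\hfill$\Box$

\section{Discussion}
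\label{sec:disc}

The proof of \citet{de} rests on the parameterization being a diffeomorphism,
on the asymptotic theory of curved exponential families, and on a consistent
starting value. None of these is used here. Another route would be the general
theory of extremum estimators \citep[Chapter~5]{vdv}. There one first has to
show that the point selected by the algorithm is consistent, by a uniform
comparison of likelihood values or by controlling all iterates, and then has to
bound the remainder in a Taylor expansion of the score.
Proposition~\ref{prop:bound} takes the place of the first task. The second
does not arise, as \eqref{eq:linbeta} and \eqref{eq:linomega} are exact.

Identity \eqref{eq:linbeta} is the usual error formula for generalized least
squares with estimated weights \citep[compare][]{zellner}, and
\eqref{eq:linomega} comes from the usual formula for a difference of inverses.
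What we add is proposition~\ref{prop:bound}, which makes these identities
usable for an arbitrary root and which we have not seen elsewhere.

Corollary~\ref{cor:unique} has several precedents. \citet{phillips} proved that,
in large samples, iterated minimum distance estimation converges almost surely
to the quasi-maximum likelihood estimator. \citet{dr} showed that the
probability of multimodality tends to zero in a bivariate seemingly unrelated
regressions model. \citet{drton08} proved the same for the Behrens--Fisher
problem and asked for extensions to more complicated models. The corollary
provides one for every Gaussian AMP chain graph model. It does require the
model to be correctly specified, and it does not exclude multiple roots in a
given finite sample.

\section*{Appendix: Accumulation points of the algorithm}

The following result is of the type given by \citet{ok}, and its proof is the
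standard one for maximization over two blocks of parameters; compare
\citet[Theorem~1]{lin}. The component $\tau$ and the data are fixed, and we
write $\theta^{(k)}=(\beta^{(k)},\omega^{(k)})$ for $k\ge2$.

\begin{proposition}
\label{prop:algo}
The function $\ell_n$ attains its maximum on $\Theta_\tau$. For every starting
value, the sequence \eqref{eq:algo} is well defined and stays in a compact
subset of $\Theta_\tau$, and all its accumulation points are roots.
\end{proposition}

\noindent{\em Proof.}
Let $r>0$ be the smallest eigenvalue of $R$, and let $\lambda_j$ be the
eigenvalues of $\Omega$. By \eqref{eq:split},
\[
2\ell_n(\beta,\omega)\le\sum_j(\log\lambda_j-r\lambda_j)
-\big(\min_j\lambda_j\big)\trace M(\beta).
\]
The function $\log\lambda-r\lambda$ is bounded above and tends to $-\infty$ at
both ends of $(0,\infty)$. A lower bound on $\ell_n$ therefore confines the
$\lambda_j$ to a compact subset of $(0,\infty)$. It then also bounds
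$\trace M(\beta)$, and hence $\beta$. So the sets $\{\ell_n\ge a\}$ are compact,
and the global maximum and the maxima in \eqref{eq:algo} are attained. The
maximizers in \eqref{eq:algo} are unique because $\ell_n$ is strictly concave
in $\beta$ and in $\omega$ separately. As $\ell_n(\theta^{(k)})$ is
nondecreasing, the iterates stay in one of these compact sets.

Let $(\hat\beta,\hat\omega)$ be the limit of a subsequence. It satisfies
\eqref{eq:omega} because every $\theta^{(k)}$ does. Moreover, by
\eqref{eq:algo} and monotonicity,
\[
\ell_n(\beta,\omega^{(k)})\le\ell_n(\theta^{(k+1)})
\le\ell_n(\hat\beta,\hat\omega)\qquad\text{for all $\beta$ and $k$.}
\]
Passing to the limit along the subsequence shows that $\hat\beta$ maximizes
$\ell_n(\cdot,\hat\omega)$, which gives \eqref{eq:beta}.\hfill$\Box$

\end{document}
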